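\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[left=1.3in, right=1.3in, top=1.2in, bottom=1.2in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=0pt, topsep=2pt}
\usepackage[hidelinks]{hyperref}

\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceiling}[1]{\lceil#1\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\title{A short proof of the quadratic lower bound on multicolor size-Ramsey numbers of connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a graph $H$, let $\widehat{R}_r(H)$ be the least number of edges in a graph whose edges cannot be $r$-colored without creating a monochromatic copy of $H$.

DeBiasio proved that $\widehat{R}_r(H)=\Omega(r^2m)$ for every sufficiently large connected graph $H$ with $m$ edges other than a star, and that $m$ can be replaced by Beck's parameter $\beta(H)$ when $H$ is bipartite. His proofs use affine planes, Vizing's theorem, and concentration inequalities. We derive both results from one explicit edge-coloring, which takes about a page to describe and verify and needs no outside theorem. The new proof works for all $r\geq 2$, does not require $H$ to be large, and improves the constant in the second result from $1/2304$ to $1/144$.
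\end{abstract}

\section{Introduction}

Given a graph $H$ and an integer $r\geq 2$, we write $G\to_r H$ if every coloring of the edges of $G$ with $r$ colors yields a monochromatic copy of $H$. The \emph{$r$-color size-Ramsey number} $\widehat{R}_r(H)$ is the least number of edges in such a graph $G$.

If $H$ is a connected bipartite graph whose parts have $n_1$ and $n_2$ vertices and maximum degrees $\Delta_1$ and $\Delta_2$ respectively, let
\[\beta(H)=n_1\Delta_1+n_2\Delta_2.\]
This parameter is due to Beck \cite{B}, who showed that $\widehat{R}_2(T)\geq \beta(T)/4$ for every tree $T$. Dellamonica \cite{Del} later proved that this bound is tight up to a constant factor.

Much of the work on the dependence on $r$ has concerned the path $P_{m+1}$ with $m$ edges. Dudek and Pra{\l}at \cite{DP} proved that $\widehat{R}_r(P_{m+1})=\Omega(r^2m)$, and other proofs with better constants were given by Krivelevich \cite{K} and by Bal and DeBiasio \cite{BD}. Beke, Li, and Sahasrabudhe \cite{BLS} recently showed that the true order for long paths is $r^2(\log r)m$. Stars behave differently, since $\widehat{R}_r(K_{1,m})=r(m-1)+1$ is only linear in $r$.

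DeBiasio \cite{D} showed that every other large connected graph satisfies a quadratic lower bound. More precisely, let $H$ be connected, not a star, and sufficiently large in terms of $r$. He proved that $\widehat{R}_r(H)>\frac{r^2}{72}e(H)$ for $r\geq 2$, and that $\widehat{R}_r(H)\geq \frac{r^2}{2304}\beta(H)$ if $H$ is bipartite and $r\geq 6$. We give a short proof of both results, in the following stronger form.

\begin{theorem}\label{thm1}
Let $r\geq 2$. Every connected graph $H$ with $m$ edges, other than a star, satisfies $\widehat{R}_r(H)>\frac{r^2}{72}m$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $r\geq 2$. Every connected bipartite graph $H$, other than a star, satisfies $\widehat{R}_r(H)>\frac{r^2}{144}\beta(H)$.
\end{theorem}

The proofs in \cite{D} treat non-bipartite and bipartite graphs separately, and the bound in terms of $\beta(H)$ divides into four further cases according to the values of $n_1,n_2,\Delta_1,\Delta_2$. They rely on affine planes, Bertrand's postulate, Vizing's theorem, Beck's bound, and the inequalities of Chernoff and McDiarmid. We use none of these, and the same coloring serves for every $H$.

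Several parts of our coloring come from earlier work. Separating the host graph into a set $X$ of low degree vertices and a set $Y$ of high degree vertices is Beck's idea \cite{B}, and with two colors our coloring is exactly his. From DeBiasio \cite{D} we take a degree threshold of order $r\Delta_1$, and the division of $Y$ into blocks with fewer than $n_1$ vertices, which he uses when $n_1\leq n_2$. Inside $X$ we color greedily, and inside $Y$ we blow up the standard proper edge-coloring of a complete graph.

The new ingredient is the rule for the edges between $X$ and $Y$, which are the source of the four cases in \cite{D}. If the color of such an edge $xy$ is determined by the block containing $y$, then the blocks must split the neighborhoods of the vertices in $X$ evenly. We instead let each $x\in X$ cut its own neighborhood into small groups, each within one block, and give different groups different colors. The blocks can then be arbitrary, and still no monochromatic component of these edges meets two of them. Color classes in which each vertex on one side attaches to a single block on the other also appear in \cite{BLS}, where they are found by a randomized process.

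\section{Notation and preliminary material}

\subsection{Notation}

Graphs are finite and simple, colorings are edge-colorings, and $[k]=\{1,\dots,k\}$. We write $e(G)$ for the number of edges of $G$, $d(v)$ for the degree of a vertex $v$, and $d(v,S)$ for the number of neighbors of $v$ in a set $S$. For a nonempty set $U\subseteq V(H)$, let $\Delta_H(U)$ be the largest degree in $H$ of a vertex of $U$. We regard $K_1$ and $K_2$ as stars.

\subsection{Preliminary material}

Let $H$ be a connected graph. If $H$ is bipartite, a \emph{side} of $H$ is either of the two parts of its bipartition. If $H$ is not bipartite, its only \emph{side} is $V(H)$. This convention lets us handle both kinds of graph at once.

\begin{observation}\label{obs:side}
Let $U$ be a side of a connected graph $H$ which is not a star.
\begin{enumerate}[label=(\roman*)]
\item $|U|\geq 2$ and $\Delta_H(U)\geq 2$.
\item $|U|\Delta_H(U)\geq e(H)$.
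\item If $A$ and $B$ are disjoint sets and every edge of $H$ joins $A$ to $B$, then $U\subseteq A$ or $U\subseteq B$.
\end{enumerate}
\end{observation}

\begin{proof}
If $H$ is not bipartite, it contains a cycle and (i) is clear. Otherwise both parts have at least two vertices, as $H$ is not a star, and a path between two vertices outside $U$ passes through a vertex of $U$ of degree at least $2$. Part (ii) holds because every edge has an end in $U$. In (iii) the graph $H$ is bipartite, and a connected graph has at most one bipartition.
\end{proof}

\section{A lower bound on the size-Ramsey number of connected graphs}

\subsection{The coloring}

\begin{proposition}\label{prop:main}
Let $U$ be a side of a connected graph $H$ which is not a star, let $a=|U|-1$ and $b=\Delta_H(U)-1$, and let $k$ be a positive integer. If a graph $G$ has at most $ka$ vertices of degree greater than $kb$, then $G$ has a coloring with colors from $[3k-1]$ containing no monochromatic copy of $H$.
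\end{proposition}

\begin{proof}
By Observation \ref{obs:side}(i), $a,b\geq 1$. Let $X=\{v\in V(G): d(v)\leq kb\}$, and partition $Y=V(G)\setminus X$ arbitrarily into \emph{blocks} $Y_1,\dots,Y_k$, possibly empty, each with at most $a$ vertices. We color the edges in three steps.

\medskip\noindent
\textbf{Step 1} (inside $Y$). An edge with ends in $Y_i$ and $Y_j$, where possibly $i=j$, receives the color in $[k]$ congruent to $i+j$ modulo $k$.

\medskip\noindent
\textbf{Step 2} (inside $X$). Take these edges one at a time, and give each the least positive integer which has not already been used $b$ times at one of its ends. When we reach $xx'$, fewer than $d(x,X)$ edges at $x$ have been colored, so at most $\ceiling{d(x,X)/b}-1$ colors are unavailable at $x$. Likewise at most $k-1$ colors are unavailable at $x'$. Hence, for every $x\in X$, each color used at $x$ in this step is at most
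\begin{equation}\label{eq:inside}
k-1+\ceiling{d(x,X)/b}.
\end{equation}

\noindent
\textbf{Step 3} (between $X$ and $Y$). For each $x\in X$, list the neighbors of $x$, starting with those in $X$, then those in $Y_1$, then those in $Y_2$, and so on. If the $t$th vertex $y$ on the list lies in $Y_i$, give $xy$ the color
\begin{equation}\label{eq:between}
k-1+i+\ceiling{t/b}.
\end{equation}
Both $i$ and $\ceiling{t/b}$ are nondecreasing along the list, so two such edges at $x$ have the same color only if they have the same $i$ and the same $\ceiling{t/b}$. That is,
\begin{equation}\label{eq:key}
\text{in each color, $x$ sends at most $b$ edges to $Y$, all to the same block.}
\end{equation}

Since $d(x)\leq kb$ for $x\in X$, all the colors lie in $[3k-1]$. The color \eqref{eq:between} is greater than $k$, and since $t>d(x,X)$ it is also greater than \eqref{eq:inside}. Therefore adjacent edges colored in different steps have different colors.

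Now suppose there is a monochromatic copy of $H$, say in color $c$, and identify it with $H$. As $H$ is connected, all of its edges were colored in the same step.

If this was Step 1, choose a block $Y_i$ which meets $H$, and let $j\in[k]$ satisfy $i+j\equiv c \pmod k$. Edges of $H$ at $Y_i$ lead to $Y_j$ and vice versa, so by connectivity every edge of $H$ has one end in $Y_i$ and the other in $Y_j$. Thus $U$ lies in one block; this is immediate if $i=j$, and follows from Observation \ref{obs:side}(iii) if $i\neq j$. So $|U|\leq a$.

If it was Step 2, then $H$ has maximum degree at most $b$, so $\Delta_H(U)\leq b$.

If it was Step 3, then $U\subseteq X$ or $U\subseteq Y$ by Observation \ref{obs:side}(iii). If $U\subseteq X$, then \eqref{eq:key} gives $\Delta_H(U)\leq b$. If $U\subseteq Y$, then by \eqref{eq:key} any two vertices of $U$ with a common neighbor in $H$ lie in the same block. By connectivity $U$ lies in one block, so $|U|\leq a$.

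Each of these conclusions contradicts the definition of $a$ or $b$.
\end{proof}

\subsection{Counting the edges}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $U$ be any side of $H$, and let $a,b\geq 1$ be as in Proposition \ref{prop:main}. Set $k=\floor{(r+1)/3}$, so that $k\geq 1$, $3k-1\leq r$, and $k+1>r/3$.

If $G\to_r H$, then by Proposition \ref{prop:main} the graph $G$ has at least $ka+1$ vertices of degree at least $kb+1$. For $z\geq 1$ we have $kz+1\geq \frac12(k+1)(z+1)$, since the difference is $\frac12(k-1)(z-1)$. Hence
\[
\widehat{R}_r(H)\geq \frac{(ka+1)(kb+1)}{2}\geq \frac{(k+1)^2}{8}(a+1)(b+1)>\frac{r^2}{72}|U|\Delta_H(U).
\]
Theorem \ref{thm1} now follows from Observation \ref{obs:side}(ii). For Theorem \ref{thm2}, choose $U$ to be a side with $|U|\Delta_H(U)\geq \beta(H)/2$.
\end{proof}

\section{Conclusion and open problems}

Proposition \ref{prop:main} gives more than a count of edges, since it shows that a graph $G$ with $G\to_r H$ must have $\Omega(r|U|)$ vertices of degree $\Omega(r\Delta_H(U))$ for each side $U$ of $H$.

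DeBiasio \cite{D} showed that $\widehat{R}_r(T)\leq (2rn_1+1)(2rn_2+1)$ for every tree $T$ with parts of sizes $n_1$ and $n_2$. So, as he observed, the order $r^2\beta(T)$ is correct for non-star trees with $\beta(T)=\Omega(n_1n_2)$, such as double stars. By Theorem \ref{thm2}, this holds with no restriction on the size of $T$ or on $r\geq 2$. The order is not correct for long paths \cite{BLS}. For non-bipartite $H$ the growth is at least exponential in $r$, by an argument of Javadi and Miralaei \cite{JM}: each of the first $r-1$ colors can be spent on a bipartite subgraph containing at least half of the remaining edges, which gives $\widehat{R}_r(H)\geq 2^{r-1}e(H)$. The question of the best constant therefore concerns bipartite graphs.

\begin{problem}
Let $c_r$ be the infimum of $\widehat{R}_r(H)/(r^2\beta(H))$ over all connected bipartite graphs $H$ other than stars. Does $c_r$ converge as $r\to\infty$, and if so, to what limit?
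\end{problem}

Theorem \ref{thm2} gives $c_r\geq 1/144$, while double stars, for which $\beta(T)=2n_1n_2$, give $c_r\leq 2$.

\end{document}
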